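\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Conjecture}[Definition]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\title{Plane wave rigidity for null foliated vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a null counterpart of Anderson's rigidity theorem for stationary vacuum
spacetimes. In dimensions $4$ and $5$, a geodesically complete, strongly causal,
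Ricci-flat spacetime which admits a null Killing vector field, or a parallel null
line bundle, is covered by a plane wave. From dimension $6$ on this fails, but null
Killing fields are still parallel. The best earlier result, due to Cairo, treats
parallel null vector fields in dimension $4$ under a further completeness
hypothesis. Our proof rests on a theorem valid in every dimension: a complete,
future distinguishing, Ricci-flat spacetime foliated by totally geodesic null
hypersurfaces with flat wave fronts is covered by a plane wave. To obtain it we
adapt a construction of parallel null generators due to Galloway, Ling and
Ohanyan, replacing their closed curves by families of curves which fill large balls
in the wave fronts.

\medskip\noindent
\emph{Keywords:} Ehlers--Kundt problem, plane wave, Kundt spacetime, null Killing
field, causality

\smallskip\noindent
\emph{MSC2020:} 53C50, 53C24, 83C35
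\end{abstract}

\tableofcontents

\section{Introduction}

In 1962, Ehlers and Kundt \cite{EK} asked whether plane waves are the only
geodesically complete vacuum pp-waves. The answer is affirmative for polynomially
bounded profiles \cite{FS20}, but Cairo \cite{Cairo1} has recently shown that it
is negative in general. Completeness by itself therefore does not single out the
plane waves. For timelike symmetries, completeness and a causality condition do
lead to rigidity.

\begin{Theorem}[Anderson \cite{Anderson}]
A geodesically complete, chronological, Ricci-flat, stationary spacetime of
dimension $4$ is a quotient of Minkowski space.
\end{Theorem}

Costa e Silva and Flores \cite[Conj.\ VI.2]{CF} proposed a null analogue.

\begin{Conjecture}[Null rigidity conjecture]\label{conj}
Let $(M,g)$ be a strongly causal, Ricci-flat spacetime of dimension $4$ with a
parallel null vector field. If $(M,g)$ is complete in a suitable sense, then it is
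a quotient of a plane wave.
\end{Conjecture}

Together with Herrera \cite{CFH}, they proved this for geodesically complete
spacetimes with a second Killing field having inner product $1$ with the parallel
one. They left open whether geodesic completeness alone is enough. Cairo
\cite{Cairo2} then showed that a four-dimensional vacuum pp-wave is distinguishing
only if it is a plane wave. She deduced the conjecture for spacetimes which are
geodesically complete and also \emph{transversally complete}, meaning that some
complete vector field commutes with the parallel field and has inner product $1$
with it. For compact pp-waves see \cite{LS}.

These results all pass through pp-waves, which are described by one harmonic
function. The general rigidity problem for null symmetries is not of this kind. A
null Killing field of a vacuum metric need not be parallel. A parallel null line
bundle need not have parallel sections, as the Kerr--Goldberg metrics show
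\cite{KG}. In dimension $5$, even a parallel null vector field does not make a
vacuum metric a pp-wave. Finally, Kundt's plane-fronted waves \cite{Kundt} and
their higher-dimensional versions \cite{CFHP} generally have neither a Killing
field nor a parallel line bundle. We prove rigidity in all of these situations. In
particular, Conjecture \ref{conj} holds with geodesic completeness as its only
completeness assumption.

Our approach comes from the work of Galloway, Ling and Ohanyan \cite{GLO} on
three-dimensional spacetimes with compact Cauchy surfaces and a totally geodesic
null foliation. They first use a Riccati inequality to show that the null line
bundle of the foliation is parallel. They then slide a transverse closed curve
along the complete null generators by solving a linear ODE, and find that a
nonzero period of the recurrence form would violate causality. Stokes' theorem
removes the remaining curvature. We follow this scheme without compactness and in
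any dimension. The difficulty is that the recurrence form enters the ODE
exponentially, and that the coefficients may grow arbitrarily fast along the wave
fronts. We therefore slide all the flow lines of a vector field on a large ball at
once. If the divergence of this field cancels the recurrence form, then the
divergence theorem removes the exponential factor from the average displacement,
and the vacuum equations give that average a sign.

Section \ref{sec:prelim} collects the facts on null foliations and harmonic
functions that we need. The null version of Anderson's theorem is stated in
Section \ref{sec:anderson}, where it is reduced to a theorem on plane-fronted
foliations. That theorem is proved in Section \ref{sec:plane}.

\section{Preliminaries}\label{sec:prelim}

Spacetimes $(M,g)$ are smooth, connected and time-oriented, with signature
$(-+\cdots+)$ and dimension $n=d+2\ge4$. Null vectors are nonzero. We put
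$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\Ric(Y,Z)$ is the trace of
$X\mapsto R(X,Y)Z$. Two causality conditions will appear:
\begin{itemize}
\item[(i)] $M$ is \emph{future distinguishing} if $I^+(o)=I^+(o')$ implies $o=o'$.
\item[(ii)] $M$ is \emph{strongly causal} if every neighborhood $\mathcal U$ of a
point contains a neighborhood $\mathcal U'$ of that point such that causal curves
with both endpoints in $\mathcal U'$ stay in $\mathcal U$.
\end{itemize}
The second implies the first. Recall that $I^+(o')\subseteq I^+(o)$ whenever $o'$
lies in the closure of $J^+(o)$.

A \emph{plane wave} is $\R^n$ with a metric
\[
-2\,du\,dv+A_{ij}(u)x^ix^j\,du^2+|dx|^2,\qquad x\in\R^d,
\]
where $A$ is smooth and symmetric. The case $A=0$ is allowed. Plane waves are
geodesically complete, because their geodesic equations reduce to linear ones.

\subsection{Kundt foliations and wave fronts}

\begin{Definition}
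A \emph{Kundt foliation} is a smooth codimension-one foliation $\F$ whose leaves
are null and totally geodesic. Its \emph{generators} are the integral curves of
the null line bundle $L:=(T\F)^\perp\subseteq T\F$.
\end{Definition}

Let $k$ be a future-directed local section of $L$. Total geodesicity says that
$\nabla_Xk\in L$ for $X\in T\F$. Hence the degenerate metric of a leaf is invariant
under the flow of $k$, and descends to a Riemannian metric on the local spaces of
generators. These are the \emph{wave fronts}. By the Koszul formula, $\nabla$
induces their Levi-Civita connection. Thus geodesics in a leaf project to
geodesics, and the curvature tensor of the wave fronts is the restriction of
$g(R(\cdot,\cdot)\cdot,\cdot)$ to $T\F$. We write $\Ric^\F$ for their Ricci tensor,
and call $\F$ \emph{plane-fronted} if they are flat.

A \emph{null frame} $(k,\ell,e_1,\dots,e_d)$ consists of $k$, a null vector $\ell$
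with $g(k,\ell)=-1$, and orthonormal vectors $e_i$ orthogonal to both. As in
\cite{GLO}, define a one-form on the leaves by
\[
\zeta(X):=-g(\nabla_\ell k,X),\qquad X\in T\F .
\]
It does not depend on the choice of $k$ and $\ell$, and $\zeta(k)=0$. The bundle
$L$ is parallel if and only if $\zeta=0$.

The next identity is known from the theory of degenerate horizons \cite{KL}. Its
three-dimensional case is \cite[Lem.\ 4.10]{GLO}.

\begin{Lemma}[Riccati identity]\label{lem:riccati}
Let $c$ be a geodesic in a leaf of a Kundt foliation, and put $X=c'$ and
$z=\zeta(X)$. Then
\[
\Ric(X,X)=\Ric^\F(X,X)+2(z'-z^2).
\]
\end{Lemma}

\begin{proof}
Near a given point of $c$ choose $k=-\nabla u$, where $u$ is constant on the local
leaves. Then $T(Y,Z):=g(\nabla_Yk,Z)$ is symmetric, which gives
$\nabla_Yk=\zeta(Y)k$ for $Y\in T\F$. Choose a null frame at the given point, and
extend the vector $X$ there to a local section of $T\F$. Since $T(X,X)\equiv0$,
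\[
(\nabla_\ell T)(X,X)=-2g(\nabla_Xk,\nabla_\ell X)=-2z\,g(k,\nabla_\ell X)
=2z\,g(\nabla_\ell k,X)=-2z^2 .
\]
Next, transport $\ell$ parallelly along $c$. Differentiating
$T(\ell,c')=z\,g(k,\ell)$ gives $(\nabla_XT)(\ell,X)=-z'-z^2$ at the given point.
Therefore
\[
g(R(\ell,X)k,X)=(\nabla_\ell T)(X,X)-(\nabla_XT)(\ell,X)=z'-z^2 .
\]
Computing the trace in the null frame, we get
$\Ric(X,X)=\Ric^\F(X,X)+2g(R(\ell,X)k,X)$.
\end{proof}

For null Killing fields we shall use the following theorem. It is the case $m=2$,
$\mu=0$ of the main result of \cite{Case} on steady quasi-Einstein metrics.

\begin{Theorem}[Case]\label{thm:case}
Let $Q$ be a complete connected Riemannian manifold, and let $f\in C^\infty(Q)$
satisfy $\Ric+\nabla^2f-\frac12df\otimes df=0$ and $\Delta f=|\nabla f|^2$. Then
$Q$ is Ricci-flat.
\end{Theorem}

Tracing the first equation shows that $f$ is then constant.

\subsection{Harmonic functions on Euclidean space}\label{subsec:harmonic}

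On $\R^d$ we put $r=|x|$. We write $\langle f\rangle_r$ for the mean of $f$ over the
sphere of radius $r$ about the origin, and $[f]_R$ for its mean over the closed
ball $B_R$. Thus $[r^m]_R=dR^m/(d+m)$. Spherical means commute with $\Delta$, and a
smooth radial function is determined by its Laplacian and its value at the origin.

An entire harmonic function is a sum $\sum f_j$ of homogeneous harmonic polynomials
of degree $j$. These are mutually orthogonal on each sphere. The series converges
locally uniformly with all derivatives, including those with respect to a smooth
parameter. This remains true after the terms are multiplied by numbers of
polynomial growth in $j$, which justifies the termwise operations below.

If $f$ is harmonic and $f\ge-C(1+r^2)$, then
$\langle|f|\rangle_r\le f(0)+2C(1+r^2)$, and so $f_j=0$ for $j\ge3$.

A vector field $V$ is \emph{tangential} if $x\cdot V=0$. Its Euclidean divergence
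then equals its divergence on the spheres, so $\langle\dv V\rangle_r=0$.

\section{A null version of Anderson's theorem}\label{sec:anderson}

We can now state the rigidity theorem for null symmetries.

\begin{Theorem}\label{thm:main}
Let $(M,g)$ be a geodesically complete, strongly causal, Ricci-flat spacetime of
dimension $n\ge4$.
\begin{itemize}
\item[(i)] Every null Killing vector field on $M$ is parallel.
\item[(ii)] If $n\le5$ and $M$ admits a null Killing vector field or a parallel
null line bundle, then the universal cover of $M$ is a plane wave.
\end{itemize}
\end{Theorem}

\noindent\emph{Remark.} The bound on $n$ in (ii) is sharp. For $n\ge6$, the product
of $\R^{1,n-5}$ with a Ricci-flat K3 surface satisfies the other hypotheses. It is
not locally a plane wave, since the Lorentzian square norm of its curvature tensor
does not vanish identically. Strong causality cannot be weakened to causality,
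because the pp-waves of \cite{Cairo1}, like all pp-waves on $\R^4$, are causal.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be a null Killing field, which we may take to be future-directed. The
tensor $\omega(X,Y):=g(\nabla_XK,Y)$ is skew, and $\omega(\cdot,K)=0$. Thus the
integral curves of $K$ are geodesics, and $K$ is complete. Since $\Ric=0$, we have
$\Box K=0$. In a null frame $(K,\ell,e_i)$ this gives
\[
0=\tfrac12\Box\,g(K,K)=\omega_{ab}\omega^{ab}=\sum_{i,j}\omega(e_i,e_j)^2 .
\]
Hence $g(\nabla_XY,K)=-\omega(X,Y)=0$ for sections $X,Y$ of $K^\perp$. It follows
that $K^\perp$ is tangent to a Kundt foliation $\F$ (compare
\cite[Cor.\ 4.3]{GLO}).

The form $\zeta$ is invariant under the flow of $K$. Locally we may therefore
choose a section $Z$ of $T\F$ with $[K,Z]=0$ and $g(Z,\cdot)=\zeta$ on $T\F$. Then
\begin{equation}\label{eq:nablaK}
\nabla_XK=g(K,X)Z-g(Z,X)K\qquad\text{for all }X\in TM .
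\end{equation}
Indeed, both sides define skew forms which vanish on $T\F\times T\F$ and agree on
$\{\ell\}\times T\F$. By \eqref{eq:nablaK}, $dK^\flat=2K^\flat\wedge Z^\flat$.
Differentiating gives $K^\flat\wedge dZ^\flat=0$, so $\zeta$ is closed on the leaves
and descends to the wave fronts. The divergence of \eqref{eq:nablaK} reads
$0=\Box K=[K,Z]-(\dv Z)K$, whence $\dv Z=0$. We also have
\[
g(\nabla_KZ,\ell)=g(\nabla_ZK,\ell)=|\zeta|^2,\qquad
g(\nabla_\ell Z,K)=-g(Z,\nabla_\ell K)=|\zeta|^2 .
\]
Expanding $\dv Z$ in the null frame and using Lemma \ref{lem:riccati}, we find
that on the wave fronts
\begin{equation}\label{eq:quasi}
\dv\zeta=2|\zeta|^2,\qquad \Ric^\F+2\nabla\zeta-2\,\zeta\otimes\zeta=0 .
\end{equation}

We claim that the space $Q$ of generators of a leaf $N$ is a complete Riemannian
manifold. Apply strong causality to a flow box of $K$. This shows that each
$o\in N$ lies on a hypersurface $\Sigma_o$ of $N$, transverse to $K$, which no
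generator meets twice. The flow of $K$ embeds $\R\times\Sigma_o$ as an open subset
of $N$, so the sets $\Sigma_o$ are Riemannian charts for $Q$. A geodesic in
$\R\times\Sigma_o$ projects to a geodesic of $\Sigma_o$. Its $\R$-coordinate solves
an inhomogeneous linear ODE along that projection, because the connection is
$K$-invariant and $\nabla_KK=0$. Thus it stays in $\R\times\Sigma_o$ for as long as
the projected geodesic can be continued in $\Sigma_o$.

To see that $Q$ is Hausdorff, suppose that generators $\gamma_j$ meet $\Sigma_o$ in
points $o_j\to o$ and meet $\Sigma_{o'}$ in points $o_j'\to o'$. Join $o_j$ to the
generator through $o$ by a geodesic in $N$ of length $\varepsilon_j\to0$, and move
this geodesic by the flow of $K$ so that it starts at $o_j'$. For large $j$ it then
stays in $\R\times\Sigma_{o'}$. Hence the generator through $o$ meets $\Sigma_{o'}$
within distance $\varepsilon_j$ of $o_j'$. The point of intersection is unique, so
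it is $o'$. Finally, the geodesics of $Q$ are projections of geodesics of $M$, and
so they are complete. This proves the claim.

On the universal cover of $Q$ write $\zeta=\frac12df$. Then \eqref{eq:quasi} is the
hypothesis of Theorem \ref{thm:case}, and therefore $\zeta=0$. Thus $Z$ is a
multiple of $K$, and \eqref{eq:nablaK} gives $\nabla K=0$. This proves (i).

In the setting of (ii), we now have a parallel null line bundle $L$ in either case.
The distribution $L^\perp$ is parallel as well, so it is tangent to a Kundt
foliation with $\zeta=0$. By Lemma \ref{lem:riccati} the wave fronts are
Ricci-flat. They have dimension at most $3$, so they are flat. The conclusion
follows from Theorem \ref{thm:plane} below.
\end{proof}

\noindent\emph{Remark.} For $n\ge6$ the wave fronts of a parallel null line bundle
may be curved. We do not know whether, under the hypotheses of Theorem
\ref{thm:main}, such a bundle always has local parallel generators.

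\section{A rigidity theorem for plane-fronted foliations}\label{sec:plane}

This section is independent of the previous one. No symmetry is assumed, and the
dimension is arbitrary.

\subsection{The main result}

\begin{Theorem}[Rigidity of plane-fronted waves]\label{thm:plane}
Let $(M,g)$ be a future distinguishing, Ricci-flat spacetime of dimension $n\ge4$.
Suppose that $M$ has a plane-fronted Kundt foliation, and that all geodesics tangent
to its leaves are complete. Then $(M,g)$ is locally isometric to a plane wave near
each of its points. If $(M,g)$ is geodesically complete, then its universal cover is
a plane wave.

The same conclusions hold if the foliation is defined only on a cover of $M$.
\end{Theorem}

\noindent\emph{Remark.} The condition on the wave fronts is needed already for
$n=4$. The near-horizon geometry of the extreme Kerr black hole \cite{BH} is
Ricci-flat, complete and stably causal, and it has a Kundt foliation whose wave
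fronts are spheres.

\medskip
We record two consequences before giving the proof. The first shows that the
Kerr--Goldberg holonomy is incompatible with completeness and future distinction.

\begin{Corollary}
The restricted holonomy group of a geodesically complete, future distinguishing,
Ricci-flat spacetime of dimension $4$ is trivial, the group $\R^2$ of null
rotations, or $SO_0(1,3)$.
\end{Corollary}

\begin{proof}
If the group acts irreducibly, it is $SO_0(1,3)$ by \cite{DO}. If it preserves a
proper nonzero nondegenerate subspace, the metric is locally a product of
Ricci-flat factors of dimension at most $3$, and so it is flat. Otherwise it
preserves a degenerate subspace $E$, and hence the null line $E\cap E^\perp$. By
Lemma \ref{lem:riccati}, the universal cover then has a plane-fronted Kundt
foliation, so it is a plane wave. Its holonomy algebra is spanned by the null
rotations $\p_v\wedge A(u)x$, and a trace-free symmetric $2\times2$ matrix is either
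zero or invertible.
\end{proof}

The second is a vacuum counterpart of the flatness obtained in
\cite[Thm.\ 4.1]{GLO}, with no restriction on the dimension or on the Cauchy
surfaces.

\begin{Corollary}
A geodesically complete, globally hyperbolic, Ricci-flat spacetime with a
plane-fronted Kundt foliation is flat.
\end{Corollary}

\begin{proof}
The universal cover is a globally hyperbolic plane wave, and we argue as Penrose
did \cite{Penrose}. If $A\not\equiv0$, the complete null geodesic $\{v=0,\ x=0\}$
has conjugate points \cite[Prop.\ 4.4.5]{HE}. Hence some path $x(u)$ vanishing at
$u_0$ and $u_1$ has $\int_{u_0}^{u_1}(|x'|^2+A_{ij}x^ix^j)\,du<0$. Lifting its
multiples to null curves, as in \eqref{eq:lift} below, shows that $J^+((u_0,0,0))$
contains the whole line $\{u=u_1,\ x=0\}$. The causal diamond between $(u_0,0,0)$
and $(u_1,0,0)$ is then noncompact, a contradiction.
\end{proof}

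\subsection{Consequences of the vacuum equations}

From now on $(M,g)$ and $\F$ are as in Theorem \ref{thm:plane}. If $\F$ is defined
only on a cover, we carry out the constructions there and compose the map $\Phi$
below with the covering map.

\begin{Lemma}[Parallel null line bundle]\label{lem:parallel}
The bundle $L$ is parallel.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:riccati}, the function $z=\zeta(c')$ satisfies $z'=z^2$ along
every geodesic $c$ in a leaf. The only solution defined on all of $\R$ is $z=0$.
Hence $\zeta=0$.
\end{proof}

Let $\tau\colon I\to M$ be an inextendible future-directed null geodesic which is
transverse to $\F$ at some point. Choose a parallel null frame
$(k,\tau',E_1,\dots,E_d)$ along $\tau$ with $k\in L$, and define
\[
\Phi\colon I\times\R\times\R^d\to M,\qquad
\Phi(u,v,x)=\exp_{\tau(u)}\bigl(vk+x^iE_i\bigr).
\]
The map is defined everywhere because the leaves are complete. A similar
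construction is used for pp-waves in \cite{LS}. The field equations in the next
lemma are known \cite{GP}, but we derive them in order to fix the signs. The symbols
$\nabla$, $\dv$ and $\Delta$, when applied to functions and vector fields of
$(u,x)$, refer to $x\in\R^d$.

\begin{Lemma}[Normal form]\label{lem:normal}
The map $\Phi$ is a local diffeomorphism, and
\begin{equation}\label{eq:metric}
\Phi^*g=-2\,du\,dv+2(av+q)\,du^2+2W_i\,du\,dx^i+|dx|^2 ,
\end{equation}
where $a$, $q$ and $W$ are smooth and depend only on $(u,x)$. The field $W$ is
tangential. With $F_{ij}=\p_iW_j-\p_jW_i$ and $|F|^2=F_{ij}F_{ij}$, the quantities
$a$, $q$, $\nabla q$, $W$ and $F$ vanish at $x=0$, and
\begin{align}
\nabla\dv W-\Delta W&=2\nabla a,\label{eq:E1}\\
\Delta q&=\tfrac14|F|^2-2W\cdot\nabla a-a\dv W+\p_u\dv W.\label{eq:E2}
\end{align}
The recurrence form of $\p_v$ is $-a\,du$, that is,
$\nabla_X\p_v=-a\,du(X)\,\p_v$.
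\end{Lemma}

\begin{proof}
Consider the geodesic $c(s)=\Phi(u,sv,sx)$, put $X=c'$, and transport $k$ and the
$E_i$ parallelly along it. The images of $\p_v$, $\p_i$, $\p_u$ are the values at
$s=1$ of Jacobi fields $J_v$, $J_i$, $J_u$ with initial data $(0,k)$, $(0,E_i)$,
$(\tau',0)$.

Since $L$ is parallel, $g(R(Y,Z)k,X)=0$ for all $Y,Z$. By the curvature symmetries,
this implies that $J_v=sk$ and that $g(J_u,k)\equiv-1$. The fields $J_i$ are tangent
to the leaf, and flatness of the wave fronts gives $R(J_i,X)X\in L$. Thus
$J_i=sE_i$ modulo $L$. Consequently
\[
\Phi^*g=-2\,du\,dv+2H\,du^2+2W_i\,du\,dx^i+|dx|^2
\]
for some smooth $H$ and $W$. This form is nondegenerate, so $\Phi$ is a local
diffeomorphism. The function $g(J_u,X)$ is constant, with value $-v$ at $s=0$ and
value $-v+x\cdot W$ at $s=1$. Hence $x\cdot W=0$, and in particular $W=0$ at $x=0$.
Moreover $\frac12\p_vW_i=g(\nabla_{\p_u}\p_v,\p_i)=0$, since $L$ is parallel.

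Use the null frame $k=\p_v$, $\ell=\p_u+H\p_v$, $e_i=\p_i+W_i\p_v$, and put
$b_i=e_i(H)-\p_uW_i$. The nonzero brackets are $[k,\ell]=H_vk$, $[e_i,\ell]=b_ik$
and $[e_i,e_j]=F_{ij}k$. By the Koszul formula, the nonzero derivatives of the frame
are
\begin{gather*}
\nabla_\ell k=-H_vk,\qquad \nabla_\ell\ell=H_v\ell-b_ie_i,\qquad
\nabla_\ell e_i=\tfrac12F_{ij}e_j-b_ik,\\
\nabla_{e_i}\ell=\tfrac12F_{ij}e_j,\qquad \nabla_{e_i}e_j=\tfrac12F_{ij}k .
\end{gather*}
From these,
\[
\Ric(k,\ell)=-H_{vv},\qquad \Ric(e_i,\ell)=\tfrac12\p_jF_{ij}-e_i(H_v),\qquad
\Ric(\ell,\ell)=\tfrac14|F|^2-e_i(b_i).
\]
The first expression vanishes if and only if $H=av+q$. The second then gives
\eqref{eq:E1}, whose divergence is $\Delta a=0$. Since
$b=v\nabla a+\nabla q+aW-\p_uW$, the third gives \eqref{eq:E2}.

Finally, $q(u,0)=0$ because $\tau$ is null. Along $\tau$ the frame $(k,\ell,e_i)$
therefore agrees with the parallel frame $(k,\tau',E_i)$. The formulas for
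$\nabla_\ell$ show that $a$, $F$ and $b=\nabla q$ vanish there.
\end{proof}

For each $u$, the function $a$ is harmonic and vanishes at the origin. Write
$a=\sum_{j\ge1}a_j$ as in Section \ref{subsec:harmonic}, and set
\[
\alpha_j=\langle a_j^2\rangle_1,\qquad \lambda_j=j(j+d-2),\qquad
T_j=r^2\nabla a_j-ja_jx,\qquad w_j=-\frac{2j}{(j+2)\lambda_j}.
\]
The field $T_j$ is $r^2$ times the tangential gradient of $a_j$. Direct computation
gives
\begin{equation}\label{eq:T}
\dv T_j=-\lambda_ja_j,\qquad \Delta T_j=2(j+d-2)\nabla a_j,\qquad
\langle T_i\cdot T_j\rangle_r=\delta_{ij}\lambda_j\alpha_jr^{2j+2}.
\end{equation}

\begin{Lemma}[Decomposition of $W$]\label{lem:decomp}
We have $W=U+V$, where $U=\sum_{j\ge1}w_jT_j$ and $V=\sum_{j\ge2}V_j$. Each $V_j$ is
tangential and divergence-free, and its components are homogeneous harmonic
polynomials of degree $j$. Moreover $\langle V_i\cdot T_j\rangle_r=0$ for all $i,j$.
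\end{Lemma}

\begin{proof}
By \eqref{eq:T}, $U$ solves \eqref{eq:E1}. Hence $V:=W-U$ is tangential and satisfies
$\nabla\dv V=\Delta V$. Since $x\cdot\Delta V=\Delta(x\cdot V)-2\dv V=-2\dv V$, we
obtain $(r\p_r+2)\dv V=0$. Smoothness at the origin forces $\dv V=0$, and then
$\Delta V=0$. The homogeneous parts of $V$ inherit these properties.

The constant part of $V$ vanishes. Its linear part is tangential, hence skew. It
vanishes too, because $F=0$ at the origin and $U$ vanishes there to second order.
The last assertion holds because $V_i\cdot T_j=r^2\dv(a_jV_i)$.
\end{proof}

Put $\sigma_j=\langle|\sym\nabla V_j|^2\rangle_1$, where $\sym$ denotes the symmetric
part of a matrix. Killing fields of $\R^d$ are affine. Thus, for $j\ge2$,
$\sigma_j=0$ only if $V_j=0$. The numbers $\alpha_j$ and $\sigma_j$ depend
continuously on $u$.

\subsection{Construction of a parallel null generator}

For $y\in\R^d$ put
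\[
\A(y):=\tfrac12|y|^2+W\cdot y+q .
\]
Let $x(u)$ be a path in $\R^d$. By \eqref{eq:metric}, the curve
$u\mapsto(u,v(u),x(u))$ is null and future-directed exactly when
\begin{equation}\label{eq:lift}
v'=av+\A(x').
\end{equation}
We call such a curve a \emph{lift} of the path, and $v$ its \emph{height}. Lifts
exist for every initial height, since \eqref{eq:lift} is linear. This is our version
of the ODE in \cite[Lem.\ 4.19]{GLO}. For pp-waves, where $a=0$, the relation between
heights and causality is classical \cite{FS03,HRR}.

\begin{Lemma}[Heights are bounded below]\label{lem:height}
For each $\bar u\in I$ there is $\varepsilon>0$ with the following property. Given
$\bar u<u_0<u_1<\bar u+\varepsilon$, there are constants $v_0$ and $C$ such that, for
every smooth path $x\colon[u_0,u_1]\to\R^d$ with both endpoints in $B_1$, the lift
with $v(u_0)=v_0$ satisfies $v(u_1)\ge-C$.
\end{Lemma}

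\begin{proof}
Let $o=(\bar u,0,0)$ and $o'=(\bar u,-\delta,0)$, where $\delta>0$ is so small that
$\Phi(o')\ne\Phi(o)$. Since $\p_v$ is null and future-directed, $o\in J^+(o')$. If
$o'$ belonged to the closure of $J^+(o)$, then $\Phi(o)$ and $\Phi(o')$ would have
the same chronological future in $M$, which is excluded. Hence there is
$\varepsilon>0$ such that $(u,-\delta,0)\notin J^+(o)$ for
$\bar u<u<\bar u+\varepsilon$. Following $\p_v$, we see that for these $u$,
\begin{equation}\label{eq:floor}
(u,v,0)\in J^+(o)\quad\Longrightarrow\quad v>-\delta .
\end{equation}

Fix $u_2\in(u_1,\bar u+\varepsilon)$. Extend the path by straight segments to
$[\bar u,u_2]$, so that it begins and ends at the origin. The lift of the first
segment which starts at $o$ has terminal height at most some constant $v_0$,
uniformly for $x(u_0)\in B_1$. Thus $(u_0,v_0,x(u_0))\in J^+(o)$. Now lift the rest
of the path, starting from this point. By \eqref{eq:floor}, $v(u_2)>-\delta$. Along
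the last segment, $v(u_2)$ is an affine function of $v(u_1)$ with positive slope,
and its coefficients depend continuously on $x(u_1)\in B_1$. The bound follows.
\end{proof}

The next lemma removes the term $av$ from \eqref{eq:lift} by averaging.

\begin{Lemma}[Mean height]\label{lem:mean}
Let $R\colon[u_0,u_1]\to(0,\infty)$ be smooth, with $R(u_0)=R(u_1)=1$. Let $y(u,x)$
be a smooth vector field such that, for every $u$,
\begin{equation}\label{eq:admissible}
\dv y=-a,\qquad x\cdot y=0\ \text{ on }\p B_{R(u)},\qquad [x\cdot y]_{R(u)}=0 .
\end{equation}
Then for each $v_0$ there is a path with both endpoints in $B_1$ whose lift with
$v(u_0)=v_0$ satisfies
\[
v(u_1)\le v_0+\int_{u_0}^{u_1}\Bigl(\tfrac12R'^2+[\A(y)]_{R(u)}\Bigr)du .
\]
\end{Lemma}

\begin{proof}
Put $X=(R'/R)x+y$. The radial component of $X$ on $\p B_{R(u)}$ is $R'$, so the flow
of $X$ maps $B_1$ diffeomorphically onto $B_{R(u)}$. Lift all its flow lines with
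initial height $v_0$. The heights define a smooth function $v(u,x)$ on the moving
ball, and
\[
\p_uv+X\cdot\nabla v=av+\A(X).
\]
We have $\dv X=d\cdot R'/R-a$, and the volume of the ball has logarithmic derivative
$d\cdot R'/R$. The divergence theorem therefore gives
\[
\frac{d}{du}[v]_{R(u)}=[\p_uv+X\cdot\nabla v-av]_{R(u)}=[\A(X)]_{R(u)} .
\]
Since $x\cdot W=0$ and $[x\cdot y]_{R(u)}=0$, the right-hand side equals
$\frac12(R'/R)^2[r^2]_{R(u)}+[\A(y)]_{R(u)}$, which is at most
$\frac12R'^2+[\A(y)]_{R(u)}$. Integrate in $u$, and choose a flow line whose terminal
height is at most the mean.
\end{proof}

It remains to find a field $y$ for which the mean of $\A(y)$ is very negative.

\begin{Lemma}[A tangential field]\label{lem:tangential}
Let $Y=\sum_{j\ge1}T_j/\lambda_j$ and $y_0=Y-V$. Then $y_0$ is tangential,
$\d v y_0=-a$, and
\[
\langle\A(y_0)\rangle_r=-\sum_{j\ge2}\frac{\sigma_j\,r^{2j}}{2j(2j+d-2)}
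-\sum_{j\ge1}\frac{(j-1)\,\alpha_j\,r^{2j+2}}{2(j+1)\lambda_j}.
\]
\end{Lemma}

\begin{proof}
The first two assertions follow from \eqref{eq:T} and Lemma \ref{lem:decomp}. By the
orthogonality in that lemma,
\begin{align}
\langle\A(y_0)\rangle_r
&=\langle q-\tfrac12|V|^2\rangle_r+\langle\tfrac12|Y|^2+U\cdot Y\rangle_r\nonumber\\
&=\langle q-\tfrac12|V|^2\rangle_r
+\sum_{j\ge1}\Bigl(\frac12-\frac{2j}{j+2}\Bigr)\frac{\alpha_jr^{2j+2}}{\lambda_j}.
\label{eq:split}
\end{align}
We compute the first term by averaging \eqref{eq:E2} over spheres.

Since $W$ is tangential, both $\p_u\dv W$ and $\dv(aW)$ have mean zero. Hence
\[
\langle-2W\cdot\nabla a-a\dv W+\p_u\dv W\rangle_r=\langle a\dv W\rangle_r
=\sum_{j\ge1}\frac{2j}{j+2}\,\alpha_jr^{2j}.
\]
Identifying vector fields with one-forms, we have $F=dU+dV$ and
\[
dT_j=(j+2)\,r\,dr\wedge da_j,\qquad dT_j(\p_r,\cdot)=\frac{j+2}{r}\,T_j,\qquad
dV_j(\p_r,\cdot)=\frac{j+1}{r}\,V_j .
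\]
Thus $dU$ has only mixed radial-tangential components, and it is orthogonal to $dV$
in the mean. By \eqref{eq:T},
\[
\tfrac14\langle|F|^2\rangle_r-\tfrac14\langle|dV|^2\rangle_r
=\frac12\sum_{j\ge1}(j+2)^2w_j^2\lambda_j\alpha_jr^{2j}
=\sum_{j\ge1}\frac{2j}{j+d-2}\,\alpha_jr^{2j}.
\]
As $V$ is harmonic, $\frac12\Delta|V|^2=|\nabla V|^2=|\sym\nabla V|^2+\frac14|dV|^2$.
The matrices $\sym\nabla V_j$ have harmonic entries of degree $j-1$, so they are
mutually orthogonal on spheres. Altogether,
\[
\Delta\langle q-\tfrac12|V|^2\rangle_r=-\sum_{j\ge2}\sigma_jr^{2j-2}
+\sum_{j\ge1}\frac{2j(2j+d)}{(j+2)(j+d-2)}\,\alpha_jr^{2j}.
\]
Now $q-\frac12|V|^2$ vanishes at the origin, and
$\Delta r^{2j}=2j(2j+d-2)r^{2j-2}$. Therefore
\[
\langle q-\tfrac12|V|^2\rangle_r=-\sum_{j\ge2}\frac{\sigma_jr^{2j}}{2j(2j+d-2)}
+\sum_{j\ge1}\frac{j^2}{(j+1)(j+2)}\,\frac{\alpha_jr^{2j+2}}{\lambda_j}.
\]
Insert this in \eqref{eq:split} and use
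\[
\frac12-\frac{2j}{j+2}+\frac{j^2}{(j+1)(j+2)}=-\frac{j-1}{2(j+1)} .\qedhere
\]
\end{proof}

The coefficient of $\alpha_1$ is zero, so $y_0$ does not detect the linear part of
$a$. We repair this by allowing some radial motion inside the ball.

\begin{Lemma}[Correction of the linear mode]\label{lem:correct}
There are constants $\kappa_m>0$ $(m\ge2)$ and vector fields $y_R$, smooth in
$(u,x,R)$, which satisfy \eqref{eq:admissible} for the radius $R$ and
\[
[\A(y_R)]_R\le-\kappa_m(\sigma_m+\alpha_{m-1})R^{2m}\qquad\text{for every }m\ge2 .
\]
\end{Lemma}

\begin{proof}
Put
\[
Z_R=\tfrac12(R^2-r^2)\nabla a_1-\frac{T_1}{d-1},\qquad y_R=y_0+tZ_R,
\]
where $t>0$ is to be chosen. Then $\dv Z_R=-a_1+a_1=0$. The function
$x\cdot Z_R=\frac12(R^2-r^2)a_1$ is odd and vanishes on $\p B_R$. So
\eqref{eq:admissible} holds. We have
\[
[\A(y_R)]_R=[\A(y_0)]_R+t\,[(y_0+W)\cdot Z_R]_R+\tfrac12t^2[|Z_R|^2]_R .
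\]
The field $y_0+W=\sum_j(\lambda_j^{-1}+w_j)T_j$ is tangential, and the tangential part
of $\nabla a_1$ is $T_1/r^2$. By \eqref{eq:T}, only $j=1$ contributes to the middle
term. Since $\lambda_1=d-1$ and $\lambda_1^{-1}+w_1=1/(3\lambda_1)$,
\[
[(y_0+W)\cdot Z_R]_R
=\frac{\alpha_1}{3}\Bigl[\tfrac12r^2(R^2-r^2)-\frac{r^4}{d-1}\Bigr]_R
=-\frac{d\,\alpha_1R^4}{(d-1)(d+2)(d+4)} .
\]
By homogeneity and rotational symmetry, $[|Z_R|^2]_R=C_d\,\alpha_1R^4$ for a constant
$C_d$. For a small $t>0$ depending only on $d$, the two terms involving $t$ thus add
up to a negative constant times $\alpha_1R^4$. By Lemma \ref{lem:tangential},
$[\A(y_0)]_R$ is a sum of negative constants times $\sigma_jR^{2j}$ and
$\alpha_jR^{2j+2}$, with $j\ge2$. The lemma follows.
\end{proof}

\begin{Proposition}[Parallel null generator]\label{prop:pp}
We have $a=0$ and $W=0$. In particular, $\p_v$ is parallel.
\end{Proposition}

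\begin{proof}
Suppose that $c:=\kappa_m(\sigma_m+\alpha_{m-1})$ is positive at $\bar u$ for some
$m\ge2$. Choose $u_0<u_1$ as in Lemma \ref{lem:height}, so close to $\bar u$ that
$c>0$ on $[u_0,u_1]$. Let $\varphi\ge0$ be a nonzero smooth function on $[u_0,u_1]$
which vanishes at both ends. For $s>0$, apply Lemma \ref{lem:mean} with
$R=1+s\varphi$ and $y=y_{R(u)}$. Lemmas \ref{lem:height} and \ref{lem:correct} give
\[
-C\le v_0+\frac{s^2}{2}\int_{u_0}^{u_1}\varphi'^2\,du
-s^{2m}\int_{u_0}^{u_1}c\,\varphi^{2m}\,du .
\]
The constants $C$ and $v_0$ do not depend on $s$, and $2m\ge4$. This is impossible
for large $s$. Hence all the $\alpha_j$ and $\sigma_j$ vanish on $I$, so that $a=0$
and $U=V=0$.
\end{proof}

\subsection{From pp-waves to plane waves}

The metric \eqref{eq:metric} is now a pp-wave, and $q$ is harmonic in $x$ by
\eqref{eq:E2}. For $d=2$ the remaining step is Cairo's theorem \cite{Cairo2}, whose
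autonomous case goes back to \cite{CFH}. We include a short proof for all $d$.

\begin{Lemma}[Quadratic profile]\label{lem:quadratic}
For each $u$, the function $q(u,\cdot)$ is a quadratic form.
\end{Lemma}

\begin{proof}
Write $q=\sum_{j\ge2}q_j$, which is possible since $q$ and $\nabla q$ vanish at the
origin. Suppose that $q_j(\bar u,\xi_0)\ne0$ for some $j\ge3$ and $\xi_0\in\R^d$.
Choose $u_0<u_1$ as in Lemma \ref{lem:height} such that $q_j(\cdot,\xi_0)$ has no
zero on $[u_0,u_1]$, and let $\varphi$ be as in the preceding proof. Applied to the
paths $x(u)=\varphi(u)\xi$, Lemma \ref{lem:height} gives
\[
f(\xi):=\int_{u_0}^{u_1}q(u,\varphi(u)\xi)\,du
\ge-C-v_0-\frac{|\xi|^2}{2}\int_{u_0}^{u_1}\varphi'^2\,du
\qquad\text{for all }\xi\in\R^d .
\]
The function $f$ is harmonic, so $f_j=0$ by Section \ref{subsec:harmonic}. But
$f_j(\xi_0)=\int_{u_0}^{u_1}\varphi^jq_j(u,\xi_0)\,du\ne0$.
\end{proof}

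\begin{proof}[Proof of Theorem \ref{thm:plane}]
Every point lies on a null geodesic $\tau$ transverse to $\F$. By Lemma
\ref{lem:normal}, Proposition \ref{prop:pp} and Lemma \ref{lem:quadratic}, the
corresponding map $\Phi$ is a local isometry from a plane wave metric on
$I\times\R\times\R^d$ into $M$. This proves the local statement.

If $M$ is geodesically complete, then $I=\R$ and the domain of $\Phi$ is a plane
wave, hence complete. A local isometry from a complete connected semi-Riemannian
manifold to a connected one is a covering map \cite[Cor.\ 7.29]{ONeill}. Thus $\Phi$
is the universal covering of $M$.
\end{proof}

\end{document}
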